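# Rational zeros of nested squares and of other long compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the polynomial $(\cdots((x^2-a_1)^2-a_2)^2\cdots)^2-a_n$ with $a_i\in\mathbb Q$ has at most $cn$ distinct rational zeros, where $c$ is an absolute constant. This order of magnitude is best possible. In particular, for large $n$ the polynomial cannot split into distinct linear factors, which answers a question of Crandall. More generally, we prove a linear bound for every composition of $n$ rational functions of bounded degree over a number field. The proofs combine the Riemann–Hurwitz formula on fibre products, an isoperimetric inequality, and theorems of Faltings and Merel with the recent preprint proof of Lang's conjecture.

## 1. Introduction

Crandall [C] observed that the identity
$$((x^2-85)^2-4176)^2-2880^2=(x^2-1^2)(x^2-7^2)(x^2-11^2)(x^2-13^2)$$
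evaluates a product of eight distinct linear factors with only three squarings. Long identities of this kind would be relevant to integer factorization; see [L] and the research problems in Chapter 6 of [CP]. This leads to the following problem, which goes back to Crandall.

**Question.** *Are there, for arbitrarily large $n$, integers $a_1,\dots,a_n$ such that*
$$(\cdots((x^2-a_1)^2-a_2)^2\cdots)^2-a_n \tag{1}$$
*has $2^n$ distinct integer zeros? If not, how many can it have?*

Dilcher [D] studied these identities, and Bremner [B] found infinite families with $n=4$. Borchert, McKenzie and Reinhardt [BMR] considered the problem from the point of view of arithmetic circuits. As far as we know, no example with $n\ge5$ has been found, and no $n$ has been excluded.

The analogous question over local fields has a positive answer. The $n$-th iterate of $x^2-2$ has $2^n$ real zeros, and for an odd prime $p$ the $n$-th iterate of $x^2-p^{-2}$ has $2^n$ zeros in $\mathbb Q_p$. Over $\mathbb Q$ the number of zeros grows only linearly.

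**Theorem 1.** *There is an absolute constant $c$ such that, for all $n\ge1$ and $a_1,\dots,a_n\in\mathbb Q$, the polynomial (1) has at most $cn$ distinct rational zeros. In particular, it can have $2^n$ distinct rational zeros for only finitely many $n$.*

Theorem 1 is a special case of a result on arbitrary compositions.

**Theorem 2.** *Let $K$ be a number field of degree at most $D$. Let $f_1,\dots,f_n\in K(x)$ be non-constant rational functions of degree at most $d$, and put $F=f_n\circ\cdots\circ f_1$. Then every finite set $A\subset\mathbb P^1(K)$ satisfies*
$$|A|\le c_0d\,|F(A)|+c_1n,$$
*where $c_0$ depends only on $D$, and $c_1$ only on $d$ and $D$. In particular, $F$ has at most $c_0d+c_1n$ zeros in $K$.*

Theorems 1 and 2 use Lang's conjecture on varieties of general type, which is proved in the December 2026 preprint [O]. It enters only through Theorem A below. A reader who does not wish to rely on that preprint should regard these two theorems as conditional on the conjecture. We do not compute $c$, so the particular case $n=5$ of the Question is not decided here.

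**Remark.** The $\tau$-conjecture of Shub and Smale [SS], which is the fourth problem in [S], asserts that the number of integer zeros of a non-zero polynomial in $\mathbb Z[x]$ is polynomially bounded in the length of any straight-line program computing it. The iterates above show that its real and $p$-adic analogues fail. Theorem 2 gives a linear bound for programs that are chains of blocks of bounded length, each block reading only the output of the preceding one. Divisions and arbitrary rational constants are allowed. Our method does not apply to general programs.

For a non-constant $F\in K(x)$, let $C_F\subset\mathbb P^1\times\mathbb P^1$ be the curve $F(x)=F(y)$. Components are always taken over $\overline K$. On a union of components of $C_F$ the two projections have the same degree, which we call its *degree*. Let $\Gamma(F)$ be the union of the components of $C_F$ that contain infinitely many $K$-rational points. It is defined over $K$, is symmetric in $x$ and $y$, and contains the diagonal.

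In Theorem 2 the degree of $C_F$ may be exponential in $n$, so uniform bounds for curves of fixed genus cannot be applied to it directly. The following result, which is independent of [O], lets us work throughout with curves of bounded degree.

**Theorem 3.** *Under the assumptions of Theorem 2, the degree of $\Gamma(F)$ is at most $c_0d$, where $c_0$ depends only on $D$.*

Components of small genus of such curves have been studied by Fried [Fr], Avanzi and Zannier [AZ] and Pakovich [Pa], among others. In [Pa], as here, the exceptional maps are those whose Galois closure has genus at most one. Carney, Hortsch and Zieve have announced that every non-constant polynomial over $\mathbb Q$ is at most $6$-to-$1$ on $\mathbb Q$ outside a finite set. That set depends on the polynomial, so this does not bound an individual fibre. Rational preimages under iteration are treated in [FHI] for the maps $x^2+a$, and in [BMS] for a fixed map or a fixed finite set of polynomials. In our theorems the maps $f_i$ vary freely and independently.

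**Remark.** The bounds have the correct order of magnitude, as the following examples show.

- Take distinct positive rationals $r_1,\dots,r_n$ and consider the set of their squares. Subtracting the mean of two elements of a set and then squaring lowers its cardinality. After $n-1$ such steps a single value remains, which we take as $a_n$. Then (1) has the $2n$ zeros $\pm r_j$. By rescaling, all $r_j$ and $a_j$ can be made integers.
- For $F=x^d-x^{d-1}$ with $d\ge2$, the curve $C_F$ consists of the diagonal and the rational curve $x=(s^{d-1}-1)/(s^d-1)$, $y=sx$. Hence $\Gamma(F)$ has degree $d$.

## 2. Auxiliary results

We use three known results on rational points. In their statements, curves are smooth, projective and geometrically irreducible.

**Theorem A.** *For $g\ge2$ and $D\ge1$ there is a constant $B(g,D)$ such that every curve of genus $g$ over a number field $K$ of degree at most $D$ has at most $B(g,D)$ points over $K$.*

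*Proof.* Lang's conjecture states that the rational points of a positive-dimensional variety of general type over a number field are not Zariski dense. Caporaso, Harris and Mazur [CHM] deduced the assertion from it for fixed $K$, and Pacelli [P] did so for fields of bounded degree. The conjecture is a special case of Vojta's conjecture, proved in [O]. $\square$

For Theorem 3 we need only the next two results, due to Faltings [F] and Merel [M] respectively.

**Theorem B.** *A curve of genus at least two over a number field has only finitely many points over that field.*

**Theorem C.** *If $E$ is an elliptic curve over a number field $K$, then the order of a torsion point of $E(K)$ is bounded in terms of $[K:\mathbb Q]$ alone.*

Let $H\in\overline{\mathbb Q}(x)$ have degree $N\ge1$. Its monodromy group $G$ acts transitively on the generic fibre $\Omega$, a set of $N$ elements. The components of $C_H$ correspond to the orbits of $G$ on $\Omega\times\Omega$, and a component of degree $k$ corresponds to an orbit of $Nk$ pairs.

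Let $\Gamma$ be a symmetric union of components that contains the diagonal and has degree $e$. It defines a $G$-invariant graph on $\Omega$ in which every closed neighbourhood has exactly $e$ vertices. We say that $\Gamma$ *generates* $H$ if this graph is connected.

The next lemma is the main geometric step. Formula (2) in its proof is the usual genus formula for a fibre product (cf. [Fr]). The averaging over a ball is the isoperimetric argument of Coulhon and Saloff-Coste [CS].

**Lemma 1.** *Suppose that $\Gamma$ generates $H$, has degree $e\ge2\cdot10^5$, and that all its components have geometric genus at most one. If $H=H_1\circ H_2$ with $\deg H_2>96$, then the Galois closure of $H_1$ has genus at most one.*

*Proof.* For $t\in\mathbb P^1(\overline{\mathbb Q})$ choose a generator $\sigma_t\in G$ of an inertia group at $t$. Let $l_t(\omega)$ be the length of the cycle of $\sigma_t$ through $\omega\in\Omega$. Then
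$$|H^{-1}(t)|=\sum_{\omega\in\Omega}\frac1{l_t(\omega)}.$$

Let $O$ be the orbit corresponding to a component of $\Gamma$ of degree $k$ and genus $g$. The cycle of $\sigma_t$ through $(\omega,\omega')\in O$ has length $\operatorname{lcm}(l_t(\omega),l_t(\omega'))$. The Riemann–Hurwitz formula for the first projection from the normalized component therefore gives
$$\sum_t\sum_{(\omega,\omega')\in O}\left(\frac1{l_t(\omega)}-\frac1{\operatorname{lcm}(l_t(\omega),l_t(\omega'))}\right)=2g-2+2k\le2k. \tag{2}$$
All terms on the left are non-negative.

For $1\le m\le6$ put $B_{t,m}=\{\omega\in\Omega: l_t(\omega)\mid m\}$. We claim that
$$\min\bigl(|B_{t,m}|,\,N-|B_{t,m}|\bigr)\le96. \tag{3}$$

Fix $t$ and $m$, and write $B=B_{t,m}$. If $\omega\in B$ and $\omega'\notin B$, then $l_t(\omega')\nmid l_t(\omega)$. The corresponding term in (2) is then at least $1/(2l_t(\omega))\ge1/12$. So at most $24k$ of the $Nk$ pairs in $O$ are of this kind.

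Let $\gamma$ be a uniformly random element of $G$. For adjacent vertices $\omega,\omega'$ the pair $(\gamma\omega,\gamma\omega')$ is uniformly distributed in its orbit, so
$$\Pr(\gamma\omega\in B,\ \gamma\omega'\notin B)\le24/N.$$
Let $B'$ be the smaller of $B$ and its complement, and put $b=|B'|\le N/2$. We sum the last inequality along a path, traversed backwards if $B'\ne B$. For vertices $\omega,\omega'$ at distance at most $r$ this gives
$$\Pr(\gamma\omega\in B',\ \gamma\omega'\notin B')\le24r/N. \tag{4}$$

Put $s=\lfloor2b/e\rfloor$ and $r=3s+1$, and let $U$ be the ball of radius $r$ about a vertex $\omega$. Then $|U|\ge2b$. This is clear if $U=\Omega$. Otherwise, since the graph is connected, there are vertices at distances $0,3,\dots,3s$ from $\omega$. Their closed neighbourhoods are disjoint and lie in $U$, so $|U|\ge(s+1)e>2b$.

Thus, for every $\gamma$, at least half of $\gamma U$ lies outside $B'$. Averaging (4) over $\omega'\in U$ yields $b/(2N)\le24r/N$. Hence
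$$b\le48r\le\frac{288\,b}{e}+48\le\frac b2+48,$$
which proves (3).

Define $\nu(t)$ to be the least $m\le6$ for which $B_{t,m}$ omits at most $96$ elements of $\Omega$, and put $\nu(t)=7$ if there is no such $m$. Then $\nu(t)=1$ for all but finitely many $t$. By (3), we have $|B_{t,m}|\le96$ for each $m<\nu(t)$. So at most $576$ elements $\omega$ satisfy $l_t(\omega)<\nu(t)$, and
$$|H^{-1}(t)|\le\frac N{\nu(t)}+576.$$
We deduce that
$$\sum_t\left(1-\frac1{\nu(t)}\right)\le2. \tag{5}$$
Indeed, a sum of this shape that exceeds $2$ is at least $2+1/42$, and any five non-zero terms add up to at least $5/2$. If (5) failed, some set of at most five points would therefore contribute at least $2+1/42$. The Riemann–Hurwitz formula for $H$ would give
$$2N-2\ge\left(2+\frac1{42}\right)N-2880,$$
contrary to $N\ge e\ge2\cdot10^5$.

Let $\nu_1(t)$ be the ramification index of the Galois closure of $H_1$ over $t$. It is the least common multiple of the ramification indices of $H_1$ over $t$. We claim that $\nu_1(t)\mid\nu(t)$ whenever $\nu(t)\le6$.

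Suppose that $H_1$ has index $l\nmid\nu(t)$ at a point $z$ over $t$. The cycles of $\sigma_t$ belonging to the points of $H_2^{-1}(z)$ have lengths divisible by $l$, so they lie outside $B_{t,\nu(t)}$. Their total length is $l\deg H_2>96$, a contradiction. This proves the claim.

If $\nu$ never takes the value $7$, it follows from (5) that $\sum_t(1-1/\nu_1(t))\le2$. If $\nu(t_0)=7$ for some $t_0$, the other terms in (5) add up to at most $8/7<1/2+2/3$. Apart from $t_0$, there is then either at most one point with $\nu>1$, or there are exactly two, both with $\nu=2$. In either case $\sum_t(1-1/\nu_1(t))<2$. The Riemann–Hurwitz formula for the Galois closure now proves the lemma. $\square$

Next we treat the exceptional maps of Lemma 1.

**Lemma 2.** *Let $[K:\mathbb Q]\le D$, and let $H\in K(x)$ be non-constant. If the Galois closure of $H$ over $\overline K$ has genus at most one, then the degree of $\Gamma(H)$ is at most a constant $c_2(D)$.*

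*Proof.* In this proof, "bounded" means bounded in terms of $D$. Write $H:X\to Y$ with $X=Y=\mathbb P^1$. Let $W\to Y$ be the Galois closure and $G$ its group, and write $X=W/G_0$. We may assume $|G|>60$, since otherwise $\deg H\le60$.

If $W$ has genus zero, then $G$ is cyclic or dihedral. Let $\Lambda$ be $G$ in the first case, and its cyclic subgroup of index two in the second. If $W$ has genus one, let $\Lambda$ be the group of translations in $G$. In all cases $\Lambda$ is normal, and $G/\Lambda$ is cyclic of order at most six. Put
$$X'=W/(G_0\cap\Lambda),\qquad Y'=W/\Lambda.$$
We obtain cyclic covers $u:X'\to X$ and $v:Y'\to Y$ of degree at most six, and a map $\varphi:X'\to Y'$ with $v\circ\varphi=H\circ u$.

These data can be defined over a number field of bounded degree. Indeed, the Galois covers $W\to X$ and $W\to Y$ each have at most four branch points. Both branch loci are determined by the ramification indices of $H$, so they are stable under $\operatorname{Gal}(\overline K/K)$. They contain the branch loci of $u$ and $v$, respectively. Kummer equations therefore define $u$, $v$ and the automorphisms of $v$ over an extension of bounded degree. At most six maps $\varphi'$ satisfy $v\circ\varphi'=H\circ u$, so $\varphi$ is also defined over such an extension.

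After a further extension of bounded degree, we may regard $\varphi$ as an isogeny $E\to E'$ of one-dimensional algebraic groups.

- In genus one, choose a point of bounded degree on $X'$ as origin, and its image as origin on $Y'$.
- In genus zero, $G_0\cap\Lambda$ is normal in $G$, hence trivial. So $\varphi$ is the quotient by $\Lambda$, and its two ramification points are permuted by $G$. Remove these points and their images. In suitable coordinates, $\varphi$ becomes a power map on $\mathbb G_m$.

We write both groups additively. Each automorphism $\zeta$ of the cover $v$ acts on $E'$ as $z\mapsto\zeta_0z+\beta$, where $\zeta_0$ is a group automorphism. For each $\zeta$ there are a bounded integer $q\ge1$ and an endomorphism $\psi$ of $E$ such that
$$\varphi\circ\psi=q\,\zeta_0\circ\varphi. \tag{6}$$
If $\zeta_0=\pm1$, take $q=1$ and $\psi=\pm1$. Otherwise $E$ is an elliptic curve with complex multiplication by an order in $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$, and $\varphi^{-1}\zeta_0\varphi$ is a root of unity in that field. Take $q$ to be the conductor of the order and $\psi=q\varphi^{-1}\zeta_0\varphi$. The class number of the order equals the degree of $j(E)$ and tends to infinity with $q$ (see [Co], §§7 and 13), so $q$ is bounded. The endomorphism $\psi$ is defined over an extension of degree at most two.

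Now let $(x,y)\in C_H(K)$. Apart from finitely many such pairs, $x$ and $y$ lift under $u$ to points $a,a'\in E(\overline K)$, and these have bounded degree. We have $\varphi(a')=\zeta(\varphi(a))$ for one of the at most six automorphisms $\zeta$. By (6), the point $\tau=qa'-\psi(a)$ satisfies $\varphi(\tau)=q\beta$.

Two points $\tau$ arising in this way from the same $\zeta$ thus differ by a torsion point of bounded degree. Such a torsion point has bounded order, by Theorem C or, for $\mathbb G_m$, by the irreducibility of the cyclotomic polynomials. Hence only boundedly many pairs $(\zeta,\tau)$ occur.

For each pair, the image in $X\times X$ of the curve $qa'=\psi(a)+\tau$ has at most $6q^2$ points over a general value of $x$. The closures of these images contain all but finitely many points of $C_H(K)$. They therefore contain $\Gamma(H)$, and the lemma follows. $\square$

Finally, we record the form in which Theorem A will be applied.

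**Lemma 3.** *Let $[K:\mathbb Q]\le D$, and let $Z\subset\mathbb P^1\times\mathbb P^1$ be a reduced curve over $K$ of degree at most $m$ in each variable. Then all but at most $c_3(m,D)$ points of $Z(K)$ lie on components containing infinitely many $K$-rational points.*

*Proof.* The number of singular points of $Z$, the number of its components and their geometric genera are bounded in terms of $m$. A smooth $K$-rational point lies on a unique component. That component is therefore defined over $K$, and the point lifts to its normalization.

If the genus is zero, the component has infinitely many $K$-rational points. If the genus is one and there are only finitely many, their number is bounded by Theorem C. For larger genus we apply Theorem A. $\square$

## 3. Proofs of the Theorems

Theorem 1 follows from Theorem 2 with $K=\mathbb Q$, $f_i=x^2-a_i$, and $A$ the set of rational zeros of (1). Since Theorem 2 depends on Theorem 3, we prove the latter first.

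*Proof of Theorem 3.* Let $\Gamma=\Gamma(F)$ have degree $e$. We may assume $e\ge2\cdot10^5$. By Theorem B, every component of $\Gamma$ has geometric genus at most one.

Consider the field
$$\overline M=\{h\in\overline K(x):\ h(x)=h(y)\text{ on every component of }\Gamma\}.$$
It contains $\overline K(F)$ and is stable under $\operatorname{Gal}(\overline K/K)$. By Galois descent and Lüroth's theorem, there is an $H\in K(x)$ with $\overline M=\overline K(H)$ and $\overline M\cap K(x)=K(H)$. In particular $\Gamma\subset C_H$, so $\deg H\ge e$.

We check that $\Gamma$ generates $H$. The connected components of its graph form a system of blocks for the monodromy group of $H$. These blocks are the fibres of $V$ in some decomposition $H=U\circ V$ over $\overline K$. Then $V(x)=V(y)$ on $\Gamma$, so $V\in\overline K(H)$. Thus $\deg U=1$, and the graph is connected.

Put $M_0=K(x)$ and $M_i=K(H,\,f_i\circ\cdots\circ f_1)$ for $1\le i\le n$. Since $F\in K(H)$, we have
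$$K(x)=M_0\supset M_1\supset\cdots\supset M_n=K(H),\qquad [M_{i-1}:M_i]\le d.$$
Take the first $i$ with $[K(x):M_i]>96$, and write $M_i=K(H_2)$. Then $H=H_1\circ H_2$ with $H_1,H_2\in K(x)$ and
$$96<\deg H_2\le96d.$$
By Lemma 1, the Galois closure of $H_1$ has genus at most one. By Lemma 2, the curve $\Gamma(H_1)$ has degree at most $c_2(D)$.

The finite map $H_2\times H_2$ sends each component of $\Gamma$ onto a component of $C_{H_1}$ with infinitely many $K$-rational points. So $\Gamma$ lies in the inverse image of $\Gamma(H_1)$, and $e\le96d\,c_2(D)$. The theorem follows with $c_0=\max(2\cdot10^5,\,96c_2(D))$. $\square$

*Proof of Theorem 2.* For $0\le i\le n$ put
$$F_i=f_n\circ\cdots\circ f_{i+1},\qquad \Gamma_i=\Gamma(F_i),$$
where $F_n$ is the identity. Each $\Gamma_i$ contains the diagonal and, by Theorem 3, has degree at most $w=c_0d$. Put $A_0=A$ and $A_{i+1}=f_{i+1}(A_i)$, so that $A_n=F(A)$.

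For $i<n$ consider the reduced curve
$$Z_i=(f_{i+1}\times f_{i+1})^{-1}(\Gamma_{i+1}).$$
It is defined over $K$, has degree at most $wd$ in each variable, and is contained in $C_{F_i}$. Hence each of its components with infinitely many $K$-rational points lies in $\Gamma_i$. By Lemma 3,
$$|Z_i(K)\setminus\Gamma_i|\le c_3,\qquad\text{where }c_3=c_3(wd,D). \tag{7}$$

By descending induction on $i$ we construct sets $S_i\subset A_i$ with the following properties:

(a) $|S_i|\le|F(A)|+c_3(n-i)$;

(b) for every $a\in A_i$ there is an $s\in S_i$ with $(s,a)\in\Gamma_i$.

Take $S_n=A_n$. Suppose that $S_{i+1}$ has been constructed. Let $S_i$ consist of one preimage in $A_i$ of each element of $S_{i+1}$, together with all elements of $A_i$ that are second coordinates of points of $Z_i(K)\setminus\Gamma_i$. Then (a) follows from (7).

To verify (b), let $a\in A_i$. There is an $s'\in S_{i+1}$ with $(s',f_{i+1}(a))\in\Gamma_{i+1}$. If $s\in S_i$ is the chosen preimage of $s'$, then $(s,a)\in Z_i(K)$. If this point lies on $\Gamma_i$, we are done. Otherwise $a$ itself belongs to $S_i$, and $(a,a)\in\Gamma_i$. This completes the induction.

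The curve $\Gamma_0$ contains no line $x=s$, so it meets each such line in at most $w$ points. Properties (a) and (b) for $i=0$ now give
$$|A|\le w|S_0|\le c_0d\,|F(A)|+wc_3n.$$
This proves the theorem with $c_1=wc_3$. $\square$
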